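\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\KK}{\mathrm K}
\newcommand{\Thetahat}{\widehat\Theta}
\newcommand{\phihat}{\widehat\phi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
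\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rigid models for all 2-gerbes]{Rigid models for all 2-gerbes: rigidification and Chern--Simons geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roberts and Vozzo showed that the Chern--Simons bundle 2-gerbe of a compact, simple, simply-connected Lie group can be rigidified, together with its connection.
We prove the same for every bundle 2-gerbe with connection.
The rigidification is canonical, it is finite-dimensional when the input is, and every other rigidification is pulled back from it.
After a single refinement all trivialisations with connection, in particular all geometric string structures, become rigid too.
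We obtain rigid Chern--Simons 2-gerbes for every Lie group at every level.
Finally, we show that the path-group formulas of Roberts and Vozzo produce every class in degree-four differential cohomology, when applied to one group of unitaries in a $C^*$-algebra with the positive definite form given by a faithful trace.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The aim of this paper is to show that the rigid bundle 2-gerbes of Roberts and Vozzo \cite{RV} are as general as ordinary ones.
The product of a bundle 2-gerbe \cite{Ste} is a stable isomorphism of bundle gerbes, associative up to a further coherent isomorphism.
In a \emph{rigid} bundle 2-gerbe these two layers are replaced by one section of a $U(1)$-bundle subject to two equations, and a connection becomes a list of differential forms.
This is much better suited to calculation, notably of geometric string structures \cite{Wal13}.

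The main result of \cite{RV} (Theorems 3.7 and 3.18 and Corollary 3.20 there) concerns a principal bundle $Q$ with connection $A$, whose structure group is compact, simple and simply connected.
It says that the Chern--Simons bundle 2-gerbe of \cite{CJMSW} has a \emph{rigidification}: it is isomorphic, not just stably isomorphic, to the bundle 2-gerbe associated to a rigid one, and its connection comes from a rigid connective structure.
The proof uses the loop group crossed module of \cite{BSCS}.

We remove all the hypotheses.
Theorem~\ref{thm:main} says that \emph{every bundle 2-gerbe with connection has a rigidification with rigid connective structure}, and it describes all of its rigidifications.
This is contrary to a remark, made without proof in \cite[\S2.3]{RV}, that some bundle 2-gerbes have no rigidification.
It is also stronger than the result announced there for a sequel, which is rigidity up to stable isomorphism in diffeological spaces.
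The bigerbes of Kottke and Melrose \cite{KM} give rigid representatives of all degree-four classes too, but topologically and without connections.
Theorem~\ref{thm:triv} is the corresponding result for trivialisations: one refinement of a rigid model carries all trivialisations with connection at once.
A version for a single trivialisation is announced in \cite[\S2.3]{RV}.

The construction is short.
We take the Duskin nerve \cite{Dus} of the 2-gerbe, whose manifold of 2-simplices is the total space of the $U(1)$-bundle defining the product.
The connection on that bundle is then the 1-form which a rigid connective structure requires.
Smooth Duskin nerves are familiar from the theory of Lie 2-groupoids \cite{Zhu}, and the analogous device one categorical level lower is used in \cite[Appendix B]{RV}.

\medskip

We then return to Chern--Simons geometry.
For every finite-dimensional Lie group and every level there is a finite-dimensional rigid Chern--Simons 2-gerbe (Theorem~\ref{thm:levels}).
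The input is a multiplicative gerbe with connection; these objects and their weak 2-gerbes are due to \cite{BM,CJMSW,Wal10}, and are studied for general Lie groups also in \cite{TD}.
For connected groups one can instead use the path group and exactly the differential forms of \cite{RV} (Theorem~\ref{thm:path}).
Related crossed modules for connected groups are constructed in \cite{LW}.

It is natural to ask how much these explicit formulas can reach.
In dimensions up to 15 every class in $H^4(X,\ZZ)$ comes from an $E_8$-bundle, a fact which underlies the model of the $C$-field in \cite{DFM}.
In Theorem~\ref{thm:universal} we give a replacement for $E_8$ that works in all dimensions and still has a positive definite invariant form.
It is a Banach Lie group of unitaries in a $C^*$-algebra with a faithful trace, and the formulas of \cite{RV} for this one group produce every degree-four differential cohomology class.
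The group depends on homotopy-theoretic choices, so this is an existence theorem and not a practical recipe.

\smallskip

\noindent\textbf{Outline of paper.}\quad
Section~1 puts the definition of a bundle 2-gerbe in a convenient form.
Section~2 contains the rigidification theorems, and Section~3 treats Chern--Simons 2-gerbes.
The group of unitaries is constructed in Appendix~\ref{app:group}, which is needed only for Theorem~\ref{thm:universal}.

\smallskip

\noindent\textbf{Convention.}\quad
Manifolds are Hausdorff Fr\'echet manifolds.
The base $X$ is finite-dimensional, and it and all finite-dimensional Lie groups are second countable.
A \emph{cover} is a surjective submersion, and a cover of a semisimplicial manifold is a semisimplicial map that is a cover in each degree.
Connections on $U(1)$-bundles are real 1-forms, so curvatures have periods in $2\pi\ZZ$.
Tensor products and duals of points in $U(1)$-bundles are written as products and inverses.
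We omit pullbacks along evident projections.

\section{Background on bundle 2-gerbes}

\subsection{Bundle gerbes and their trivialisations}

On a semisimplicial manifold, $\delta$ denotes the alternating sum, or alternating tensor product, of the pullbacks along the face maps.
For a $U(1)$-bundle $L$ the bundle $\delta^2L$ has a canonical section $1$, which is parallel for any connection on $L$.
Given a cover $Z_\bullet\to N_\bullet$, we write $\delta_h$ for the operator coming from the faces of $Z_\bullet$, and $\delta_v$ for the one coming from the fibre powers $Z_n^{[q]}$ over $N_n$.
These commute.

A \emph{bundle gerbe} $(E,Z)$ on $N$ \cite{Mur} is a cover $Z\to N$, a $U(1)$-bundle $E\to Z^{[2]}$, and a section $m$ of $\delta_vE$ with $\delta_vm=1$.
A \emph{connection and curving} are a connection $\nabla$ on $E$ making $m$ parallel and a 2-form $\beta$ on $Z$ with $\delta_v\beta=\curv\nabla$.
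A \emph{trivialisation} is a $U(1)$-bundle $L\to Z$ with an isomorphism $\tau\colon\delta_vL\to E$ such that $(\delta_v\tau)(1)=m$.
By a connection on it we mean a connection $\nabla_L$ making $\tau$ parallel.
Then $\beta-\curv\nabla_L$ descends to a 2-form on $N$.

The following form of descent is standard; compare \cite{Wal07,MRSV}.

\begin{lemma}\label{lem:descent}
Let $(E,Z)$ be a bundle gerbe on $N$, and $f\colon Z'\to Z$ a smooth map between covers of $N$.
Pullback along $f$ is an equivalence from the groupoid of trivialisations of $(E,Z)$ to that of $(f^*E,Z')$.
The same holds with connections, and the 2-form on $N$ is preserved.
\end{lemma}

\begin{proof}
For two trivialisations, $L_1^*\otimes L_2$ descends to a bundle on $N$, and isomorphisms between them are the sections of this bundle.
The bundle and its connection are unchanged by pullback, so the functor is fully faithful.
Given a trivialisation $(L',\tau')$ on $Z'$, consider the bundle on $Z'\times_NZ$ with fibres $L'_{z'}\otimes E_{(f(z'),z)}$.
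The maps $\tau'$ and $m$ identify the fibres for different $z'$, transitively, so it descends to a bundle $L\to Z$.
Multiplication in $E$ makes $L$ a trivialisation whose pullback is $L'$.
All these identifications are parallel.
The last claim holds because $Z'\to N$ is a cover.
\end{proof}

\subsection{Simplicial bundle gerbes: definitions}

Fix a semisimplicial manifold $N_\bullet$.
The two cases we need are the \v Cech nerve $Y^{[\bullet+1]}$ of a cover $Y\to X$, and the nerve $G^\bullet$ of a Lie group.

\begin{definition}\label{def:pres}
A \emph{presentation} on a cover $Z_\bullet\to N_\bullet$ consists of
\begin{enumerate}
\item a bundle gerbe $(E,Z_1)$ on $N_1$;
\item a trivialisation $(L,\tau)$ of the bundle gerbe $(\delta_hE,Z_2)$;
\item a section $a$ of $\delta_hL\to Z_3$ such that
\begin{equation}\label{eq:assoc}
(\delta_h\tau)(\delta_va)=1\ \text{ on }Z_3^{[2]},\qquad \delta_ha=1\ \text{ on }Z_4.
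\end{equation}
\end{enumerate}
A \emph{connection with defect} $\rho\in\Omega^2(N_2)$ is a connection and curving $(\nabla,\beta)$ on $E$, and a connection $\nabla_L$ on $(L,\tau)$, such that $a$ is parallel and $\delta_h\beta=\curv\nabla_L+\rho$.
\end{definition}

The cover $Z_1\to N_1$ alone determines a \emph{standard cover} $K_\bullet\to N_\bullet$.
A point of $K_n$ is a point of $N_n$ together with a lift $z_{ij}\in Z_1$ of each of its edges, $0\le i<j\le n$.
A presentation on the standard cover is a \emph{simplicial bundle gerbe}, in the formulation of \cite[Definition 6.5]{MRSV}.
The dual of $(L,\tau)$ is the product, $a$ is the associator, and the second equation in \eqref{eq:assoc} is its coherence.

For $N_\bullet=G^\bullet$ this is a multiplicative bundle gerbe, and connections with defect are those of \cite{Wal10}.
For $N_\bullet=Y^{[\bullet+1]}$ it is a \emph{bundle 2-gerbe}.
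A \emph{connection on a bundle 2-gerbe} \cite{Wal13} is a connection with defect $0$ together with a 2-curving $\lambda\in\Omega^3(Y)$ satisfying $\delta_h\lambda=d\beta$.
The form $d\lambda$ descends to the 4-curvature on $X$.

For any cover $Z_\bullet$, recording the edges of a simplex gives a map $\iota\colon Z_\bullet\to K_\bullet$.

\begin{lemma}\label{lem:assoc}
Every presentation $\cG$ is isomorphic to the pullback along $\iota$ of a simplicial bundle gerbe $w(\cG)$ with the same $(E,Z_1)$.
Together with this isomorphism, $w(\cG)$ is unique up to a unique isomorphism of its bundle $L$.
A connection on $\cG$ extends uniquely to $w(\cG)$, with the same defect.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:descent} extends $(L,\tau)$ and $\nabla_L$ from $Z_2$ to $K_2$.
The first equation in \eqref{eq:assoc} says that $a$ is an isomorphism from the canonical trivialisation of $\delta_h^2E$ to $\delta_hL$.
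So $a$ extends uniquely to $K_3$, and remains parallel.
The function $\delta_ha$ on $K_4$ then satisfies $\delta_v\delta_ha=1$, so it descends to $N_4$.
It equals $1$ because $Z_4\to N_4$ is surjective.
\end{proof}

A bundle 2-gerbe $\cH$ with connection has a class $\hat c(\cH)$ in the Deligne cohomology group $\widehat H^4(X)$ \cite{Joh,CJMSW}.
It is represented by the pullbacks of $\lambda,\beta,\nabla_L,a$ along local sections of $Y$, $Z_1$ and $L$.
It is natural in $X$, and its image $c(\cH)\in H^4(X,\ZZ)$ does not depend on the connection.
We fix the sign so that the 4-curvature represents $2\pi c(\cH)$.
There is an exact sequence
\begin{equation}\label{eq:deligne}
\Omega^3(X)/d\Omega^2(X)\longrightarrow\widehat H^4(X)\longrightarrow H^4(X,\ZZ)\longrightarrow0.
\end{equation}
For $\psi\in\Omega^2(Y)$ and $\zeta\in\Omega^3(X)$, replacing $(\beta,\lambda)$ by $(\beta+\delta_h\psi,\lambda+d\psi+\zeta)$ adds the image of $\zeta$ to $\hat c(\cH)$, since $\psi$ contributes a coboundary.

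\section{Rigid models}

\subsection{Rigid bundle 2-gerbes as presentations}

\begin{definition}[{\cite[Definitions 2.4 and 2.17]{RV}}]\label{def:rigid}
A \emph{rigid simplicial bundle gerbe} on $N_\bullet$ is a cover $Z_\bullet\to N_\bullet$, a bundle gerbe $(E,Z_1)$, and a section $M$ of $\delta_hE\to Z_2^{[2]}$ with
\begin{equation}\label{eq:rigid}
\delta_vM=\delta_hm,\qquad \delta_hM=1.
\end{equation}
A \emph{rigid connection with defect} $\rho$ is a connection and curving $(\nabla,\beta)$ on $E$ and a 1-form $\alpha$ on $Z_2$ with
\begin{equation}\label{eq:rigidconn}
\delta_v\alpha=M^*\delta_h\nabla,\qquad \delta_h\beta=d\alpha+\rho,\qquad\delta_h\alpha=0.
\end{equation}
For $N_\bullet=Y^{[\bullet+1]}$ we speak of a \emph{rigid bundle 2-gerbe}.
A \emph{rigid connective structure} on it is a rigid connection with defect $0$ together with a 2-curving.
\end{definition}

This is precisely a presentation in which $L=Z_2\times U(1)$ and $a=1$, with $M=\tau(1)$ and $\alpha=1^*\nabla_L$.
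So Lemma~\ref{lem:assoc} assigns a bundle 2-gerbe $w(\cG)$ to a rigid one.

It is the associated bundle 2-gerbe of \cite[Construction A.7]{RV}.
The product there is $\overline m=r\circ l^{-1}$, where $l$ and $r$ are the legs of a span of bundle gerbe morphisms whose apex lives on $Z_2$.
The isomorphism $\overline m\circ l\cong r$ identifies the pullback of $\overline m$ to $Z_2$ with the trivialisation given by $M$, and its connection with $\alpha$.
The associator there is pasted from mates of commuting squares with common apex $Z_3$.
By the triangle identities its pullback to $Z_3$ is the identity.
These properties characterise $w(\cG)$ by Lemma~\ref{lem:assoc}.

\begin{definition}[{cf.\ \cite[Definition 2.16]{RV}}]\label{def:rigidification}
A \emph{rigidification} of a simplicial bundle gerbe $\cH=(E,Z_1,L,\tau,a)$ is a rigid one $\cG$, on the same $N_\bullet$ and with the same $(E,Z_1)$, together with an identification of $w(\cG)$ with $\cH$.
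If $\cH$ has a connection, we ask that it be the extension of a rigid connection on $\cG$.
\end{definition}

The bundle $L$ of $w(\cG)$ is produced by descent, here as in \cite{RV}, and so is specified up to canonical isomorphism.
An identification therefore means an isomorphism of the bundles $L$ that respects all the other data.
Explicitly, it is a section $s$ of $\iota^*L\to Z_2$ such that
\begin{equation}\label{eq:s}
\delta_hs=\iota^*a,\qquad M=\tau(\delta_vs),\qquad\alpha=s^*\nabla_L.
\end{equation}

\subsection{The universal rigidification}

Fix $\cH$ as in Definition~\ref{def:rigidification}, with standard cover $K_\bullet$.

\begin{construction}\label{con:nerve}
A point of $R_n$ is a point $z\in K_n$ together with, for each $0\le i<j<k\le n$, a point $\ell_{ijk}\in L$ over the face $ijk$ of $z$, such that
\begin{equation}\label{eq:tetra}
\ell_{jkl}\,\ell_{ikl}^{-1}\,\ell_{ijl}\,\ell_{ijk}^{-1}=a_{ijkl}\qquad(i<j<k<l).
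\end{equation}
Here $a_{ijkl}$ is the value of $a$ at the face $ijkl$ of $z$.
The face map $d_i$ discards everything involving the index $i$.
In particular $R_0=N_0$, $R_1=Z_1$ and $R_2=L$.
\end{construction}

\begin{lemma}\label{lem:horn}
For $z\in K_n$, any choice of the points $\ell_{0jk}$ extends uniquely to a point of $R_n$, and the other $\ell_{jkl}$ depend smoothly on these data.
Hence $R_n\to K_n$ is a principal $U(1)^{\binom n2}$-bundle, and $R_\bullet\to N_\bullet$ is a cover.
\end{lemma}

\begin{proof}
Equation \eqref{eq:tetra} for $0jkl$ has a unique solution $\ell_{jkl}$, smooth in the data.
With these values, write the left side of \eqref{eq:tetra} as $a_{ijkl}u_{ijkl}$ with $u_{ijkl}\in U(1)$.
Since $\delta^2\ell=1$ and $\delta_ha=1$, we have for $i>0$
\[
u_{ijkl}\,u_{0jkl}^{-1}\,u_{0ikl}\,u_{0ijl}^{-1}\,u_{0ijk}=1.
\]
The last four factors are $1$ by construction, and so $u_{ijkl}=1$.
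Thus $R_n$ is the fibre product over $K_n$ of $\binom n2$ pullbacks of $L$, and the face maps are smooth.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Every simplicial bundle gerbe $\cH$, and in particular every bundle 2-gerbe, has a canonical rigidification $R(\cH)$ on the cover $R_\bullet$.
Moreover:
\begin{enumerate}
\item Every connection on $\cH$ comes from a unique rigid connection on $R(\cH)$, with the same $\nabla$, curving, defect and 2-curving. Its 1-form $\alpha$ is $\nabla_L\in\Omega^1(L)$.
\item If the $N_n$ and $Z_1$ are finite-dimensional, so are all the $R_n$.
\item Rigidifications of $\cH$ on a cover $Z_\bullet$ correspond bijectively, by pullback, to semisimplicial maps $Z_\bullet\to R_\bullet$ over $N_\bullet$ that are the identity in degree $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The pullback of $L$ to $R_2=L$ has the tautological section $s(\ell)=\ell$.
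Equation \eqref{eq:tetra} says that $\delta_hs=a$ on $R_3$.
Define $M=\tau(\delta_vs)$, that is,
\[
M(\ell,\ell')=\tau(\ell'\ell^{-1}).
\]
Since $\tau$ is a trivialisation of $\delta_hE$, whose multiplication is $\delta_hm$, and by \eqref{eq:assoc},
\begin{align*}
\delta_vM&=(\delta_v\tau)(\delta_v^2s)=(\delta_v\tau)(1)=\delta_hm,\\
\delta_hM&=(\delta_h\tau)(\delta_v\delta_hs)=(\delta_h\tau)(\delta_va)=1.
\end{align*}
So \eqref{eq:rigid} holds, and $s$ is an identification as in \eqref{eq:s}.

Given a connection, \eqref{eq:s} forces $\alpha=s^*\nabla_L$, which is $\nabla_L$ itself.
As $\tau$ is parallel,
\[
M^*\delta_h\nabla=(\delta_vs)^*\delta_v\nabla_L=\delta_v\alpha.
\]
Also $d\alpha=\curv\nabla_L=\delta_h\beta-\rho$, and
\[
\delta_h\alpha=(\delta_hs)^*\delta_h\nabla_L=a^*\delta_h\nabla_L=0.
\]
This proves \eqref{eq:rigidconn}, and the condition on a 2-curving is unchanged.
Hence (1) holds, and (2) follows from Lemma~\ref{lem:horn}.

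For (3), the same calculation shows that a rigidification on $Z_\bullet$ is nothing more than a section $s$ of $\iota^*L$ with $\delta_hs=\iota^*a$.
Such a section defines a map $Z_n\to R_n$ by taking $\ell_{ijk}$ to be its value on the face $ijk$.
Conversely, a point of $R_n$ is determined by its image in $N_n$ and its faces of dimension at most two.
So a map as in (3) is determined by its component $s\colon Z_2\to L$, and its component in degree $3$ gives $\delta_hs=\iota^*a$.
\end{proof}

For bundle 2-gerbes we can also remove the torus fibres, at the price of some choices.

\begin{proposition}\label{prop:etale}
Every bundle 2-gerbe with connection has a rigidification for which each $Z_n\to K_n$ is a local diffeomorphism.
In particular, if $Z_1\to Y^{[2]}$ is a local diffeomorphism, then so are all the $Z_n\to Y^{[n+1]}$.
\end{proposition}

\begin{proof}
For each of $Y\to X$, $Z_1\to Y^{[2]}$ and $L\to K_2$, fix a family of local sections whose domains cover the target.
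Let $z\in K_n$ lie over $(y_0,\dots,y_n)$ and $x\in X$.
A \emph{labelling} of $z$ consists of three choices.
First, choose a section $u$ from the first family defined at $x$.
Next, for each $i$, choose a section from the second family defined at $(u(x),y_i)$.
These extend $z$ to a point of $K_{n+1}$ with a new initial vertex $*$.
Last, for each $i<j$, choose a section from the third family defined at the face $*ij$.

Put $Z_0=Y$, keep $Z_1$, and for $n\ge2$ let $Z_n$ be the set of labelled points of $K_n$.
It is a disjoint union of open subsets covering $K_n$.
The face maps discard the labels involving the omitted index, or all labels if $n=2$.
By Lemma~\ref{lem:horn} a labelled point determines a point of $R_{n+1}$, and discarding $*$ gives a smooth map $Z_n\to R_n$.
These maps commute with faces by the uniqueness in that lemma.
Now apply Theorem~\ref{thm:main}(3).
\end{proof}

\begin{remark}
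In \cite[Definition 2.4]{RV} the cover is truncated at degree $3$, although the construction of $w(\cG)$ there uses $Z_4$.
Our models exist in all degrees, so they satisfy either version of the definition.
Degree $4$ is in fact necessary.
Take $E$ and $L$ trivial on $Z_\bullet=Y^{[\bullet+1]}$, and let $a\colon Y^{[4]}\to U(1)$ be any function.
Construction~\ref{con:nerve} in degrees $n\le3$ gives data satisfying \eqref{eq:rigid} whose associator is $a$, even if $\delta_ha\neq1$.
\end{remark}

\subsection{Trivialisations}

Let $\cH$ be a bundle 2-gerbe with connection.
For a cover $W\to Y$, write $K_n^W$ for the manifold of points of $K_n$ with lifts of their vertices to $W$.
In our notation a \emph{trivialisation with connection} of $\cH$ (\cite{Wal13}, \cite[Definitions A.13 and A.15]{RV}) consists of
\begin{enumerate}
\item a bundle gerbe $(F,W)$ on $Y$, with connection $\nabla_F$ and curving $b$;
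\item a trivialisation $(T,\sigma)$ of $(E\otimes\delta_hF^*,K_1^W)$, with a connection $\nabla_T$ of curvature $\beta-\delta_hb$;
\item a parallel isomorphism $\theta\colon\delta_hT\to L$ of trivialisations of $(\delta_hE,K_2^W)$, such that $(\delta_h\theta)(1)=a$.
\end{enumerate}
As in Lemma~\ref{lem:assoc}, it is equivalent to give (2) and (3) on any cover of $Y^{[\bullet+1]}$ mapping to $K_\bullet^W$.

A \emph{rigid trivialisation with connection} of a rigid bundle 2-gerbe is the case in which $W=Z_0$, the data are given on $Z_\bullet$, the bundle $T$ is trivial, and $\theta(1)=s$.
Putting $t=\sigma(1)$ and $\xi=1^*\nabla_T$, it amounts to $(F,\nabla_F,b)$, a section $t$ of $E\otimes\delta_hF^*$ compatible with the gerbe multiplications, and a 1-form $\xi$ on $Z_1$, with
\begin{equation}\label{eq:triv}
\delta_ht=M,\quad \delta_v\xi=t^*(\nabla-\delta_h\nabla_F),\quad d\xi=\beta-\delta_hb,\quad\delta_h\xi=\alpha.
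\end{equation}
These are the conditions of \cite[Definitions 2.11 and 2.23]{RV}, together with the last equation, which says that $\theta$ is parallel.

A \emph{refinement} $\cG'$ of $\cG$ is its pullback along a map of covers $Z'_\bullet\to Z_\bullet$.
A rigid trivialisation of $\cG'$ determines a trivialisation of $w(\cG)$, because $Z'_\bullet$ maps to $K_\bullet^{Z'_0}$.
Refinement cannot be avoided in general.
If $Z_0=Y$ then $F$ is trivial, so a rigid trivialisation would trivialise $(E,Z_1)$.
For the Chern--Simons 2-gerbe of \cite{RV} this is impossible, since $E$ restricts to the basic gerbe.

\begin{theorem}\label{thm:triv}
Let $\cG$ be a rigid bundle 2-gerbe with rigid connective structure.
There is a single refinement $\cG'$ such that every trivialisation with connection of $w(\cG)$ is isomorphic to one determined by a rigid trivialisation with connection of $\cG'$.
If $\cG$ is finite-dimensional, $\cG'$ can be taken finite-dimensional.
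\end{theorem}

\begin{proof}
We may assume that there is a trivialisation with connection $\mathbb T=(F,W,T,\sigma,\theta)$.
Using local sections of $W$, we may take $W\to Y$ to be a local diffeomorphism.

Let $Z''_n$ consist of a point of $Z_n$, lifts of its vertices to $W$, and points $e_{ij}\in T$ over its edges, such that
\[
\theta(e_{jk}e_{ik}^{-1}e_{ij})=s_{ijk}\qquad(i<j<k),
\]
where $s$ is the section in \eqref{eq:s}.
We have $(\delta_h\theta)(1)=a=\delta_hs$.
So the argument of Lemma~\ref{lem:horn} shows that the $e_{0j}$ can be chosen freely and determine the rest.
Hence $Z''_\bullet\to Z_\bullet$ is a cover with finite-dimensional fibres.
Pull $F$ back to $Z''_0=Z_0\times_YW$.
Over $Z''_1$ the bundle $T$ has a tautological section $e$, and $\theta(\delta_he)=s$.
Therefore $t=\sigma(\delta_ve)$ and $\xi=e^*\nabla_T$ form a rigid trivialisation which determines $\mathbb T$.

Every other trivialisation with connection is isomorphic to the result of tensoring $F$ with the pullback of a bundle gerbe with connection on $X$ \cite{Wal13}.
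Indeed, the quotient of two trivialisations is a trivialisation $(F',W',T',\sigma',\theta')$ of the trivial 2-gerbe, and this comes from the bundle gerbe $(T'^*,W')$ on $X$.
That argument applies equally to Fr\'echet covers.

Let $U\to X$ be the disjoint union of a good open cover, and put $Z'_\bullet=Z''_\bullet\times_XU$.
Every bundle gerbe with connection on $X$ is stably isomorphic to one of the form $(J,U)$, with curving $b_J$, say.
The projections $Z'_n\to U$ commute with the face maps.
So $\delta_hJ$ is canonically trivial with connection, and $\delta_hb_J=0$.
Thus $F\otimes J$ with curving $b+b_J$, and the same $t$ and $\xi$, satisfy \eqref{eq:triv} on $Z'_\bullet$.
This rigid trivialisation determines $\mathbb T\otimes J$.
\end{proof}

\section{Chern--Simons bundle 2-gerbes}

\subsection{All Lie groups and all levels}

Let $G$ be a Banach Lie group, and $\langle-,-\rangle$ a continuous $\Ad$-invariant symmetric bilinear form on its Lie algebra.
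Write $\Theta$ and $\Thetahat$ for the left and right Maurer--Cartan forms.
For a principal $G$-bundle $Q\to X$ with connection $A$, put
\begin{gather*}
\omega=\tfrac16\langle[\Theta,\Theta],\Theta\rangle\in\Omega^3(G),\qquad
\kappa_{(g,h)}=\langle\Theta_g,\Thetahat_h\rangle\in\Omega^2(G^2),\\
CS(A)=\langle A,F_A\rangle-\tfrac16\langle A,[A,A]\rangle\in\Omega^3(Q).
\end{gather*}
On $Q^{[\bullet+1]}\cong Q\times G^\bullet$ we have the standard identities
\begin{equation}\label{eq:CS}
d\,CS(A)=\langle F_A,F_A\rangle,\quad
-\delta\, CS(A)=\omega-d\langle A,\Thetahat\rangle,\quad
\delta\langle A,\Thetahat\rangle=\kappa.
\end{equation}
Their proofs (see \cite[\S3.3]{RV}) use only invariance and the structure equations.
They imply $\delta\omega=d\kappa$ and $\delta\kappa=0$.

\begin{definition}
A \emph{rigid multiplicative gerbe} for $(G,\langle-,-\rangle)$ is a rigid simplicial bundle gerbe on a cover $P_\bullet\to G^\bullet$, with a rigid connection $(\nabla,B,\alpha)$ of defect $\kappa$ such that $dB=\omega$.
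\end{definition}

\begin{lemma}\label{lem:CS}
Pulling back a rigid multiplicative gerbe along $Q\times G^\bullet\to G^\bullet$ gives a rigid bundle 2-gerbe $CS(Q,A)$ on $Z_\bullet=Q\times P_\bullet$, with rigid connective structure
\[
\big(\nabla,\ \beta_A=B-\langle A,\Thetahat\rangle,\ \lambda=-CS(A),\ \alpha\big)
\]
and 4-curvature $-\langle F_A,F_A\rangle$.
\end{lemma}

\begin{proof}
By \eqref{eq:CS} we have $\delta_h\beta_A=d\alpha+\kappa-\kappa$ and $d\beta_A=\delta_h\lambda$.
The other conditions are pulled back.
\end{proof}

Now let $G$ be finite-dimensional.
The double complex $\Omega^r(G^p)$, with differential $\delta+(-1)^pd$, computes $H^*(BG,\RR)$ \cite{BSS}.
By \eqref{eq:CS} the cocycle $\kappa-\omega$ represents the universal class of $-\langle F_A,F_A\rangle$.
A \emph{level} is an invariant form together with a class $k\in H^4(BG,\ZZ)$ whose real image is $[\kappa-\omega]/2\pi$.
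Every multiplicative gerbe with the forms $\omega$ and $\kappa$ determines such a class \cite{Wal10}, so this integrality condition cannot be dropped.

\begin{theorem}\label{thm:levels}
For every finite-dimensional Lie group $G$ and every level there is a rigid multiplicative gerbe with $\dim P_n=n\dim G+\binom n2$.
The rigid bundle 2-gerbes $CS(Q,A)$ have class $k(Q)$ and curvature $-\langle F_A,F_A\rangle$.
\end{theorem}

\begin{proof}
We first construct a presentation by the \v Cech method of \cite{BM,Wal10}.
Choose a cover $U_\bullet\to G^\bullet$ in which each $U_p$ is the disjoint union of a countable good open cover.
This is done inductively: each compatible $(p+1)$-tuple of members of $U_{p-1}$ determines an open subset of $G^p$, which we exhaust by geodesically convex balls.

The \v Cech cochains $\check C^q(U_p,\Omega^r)$ with $p\geq1$, with differential
\[
D=\delta_h+(-1)^p\delta_v+(-1)^{p+q}d,
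\]
compute the reduced real cohomology of $BG$.
The integer cochains compute the reduced integral cohomology.
Let $\mathbf k$ be an integer cocycle representing $k$.
Then $\kappa-\omega-2\pi\mathbf k=D\mathbf c$ for some $\mathbf c$ of total degree $3$.
Write the components of $\mathbf c$ in the bidegrees $(p,q)=(1,0)$, $(1,1)$, $(1,2)$, $(2,0)$, $(2,1)$, $(3,0)$ as $B',\nu,f,-\alpha',-h,u$.
With $\equiv$ denoting equality modulo $2\pi\ZZ$, the equation reads
\begin{align*}
dB'&=\omega,& \delta_vB'&=d\nu,& \delta_v\nu+df&=0,\\
\delta_hB'&=d\alpha'+\kappa,& \delta_v\alpha'&=\delta_h\nu+dh,& \delta_h\alpha'+du&=0,
\end{align*}
\[
\delta_vf\equiv0,\qquad\delta_vh\equiv\delta_hf,\qquad\delta_hh+\delta_vu\equiv0,\qquad\delta_hu\equiv0.
\]
Let $E$ and $L$ be trivial bundles with connection forms $\nu$ and $\alpha'$, and put $m=e^{if}$, $\tau(1)=e^{ih}$ and $a=e^{iu}$.
The ten equations say exactly that this is a presentation on $U_\bullet$ with a connection of defect $\kappa$, whose curving $B'$ satisfies $dB'=\omega$.

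Apply Lemma~\ref{lem:assoc} and then Theorem~\ref{thm:main}.
Since $U_1\to G$ is a local diffeomorphism, so is $K_n\to G^n$, and Lemma~\ref{lem:horn} gives the dimensions.
The multiplicative gerbe has class $[\mathbf k]=k$ by construction, and the class of its Chern--Simons 2-gerbe is the pullback of this class \cite[Theorem 3.13]{Wal10}.
\end{proof}

For a fixed $Q$, Proposition~\ref{prop:etale} gives a rigid model with $\dim Z_n=\dim Q^{[n+1]}$, the least possible.
Taking $G=\Spin(n)$, Theorem~\ref{thm:triv} shows that all geometric string structures on $(Q,A)$ are rigid trivialisations of one finite-dimensional rigid bundle 2-gerbe.

\subsection{The path group model}

Let $G$ be connected, and let $PG$ be the Fr\'echet Lie group of smooth paths $[0,2\pi]\to G$ starting at $1$.
It is smoothly contractible, and evaluation at $2\pi$ gives a cover $PG^\bullet\to G^\bullet$.
Write $\partial$ for the derivative along paths, and $\phihat_q=\partial q\,q^{-1}$.
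The forms used in \cite{RV} are
\begin{equation}\label{eq:forms}
B_p=\int_0^{2\pi}\langle\Theta_p,\partial\Theta_p\rangle,\qquad
\alpha_{(p,q)}=2\int_0^{2\pi}\langle\Theta_p,\phihat_q\rangle,
\end{equation}
where the integrals are over the path parameter.
They satisfy
\begin{equation}\label{eq:pathid}
dB=\omega,\qquad\delta_hB=d\alpha+\kappa,\qquad\delta_h\alpha=0.
\end{equation}
These identities are from \cite{RV}, and we recall why they hold for any $G$.
The first follows from $dB=\frac12\int\langle[\Theta,\Theta],\partial\Theta\rangle$.
For the second, write $\Theta_{pq}=\Xi+\Theta_q$ with $\Xi=\Ad_{q^{-1}}\Theta_p$.
Then $\Ad_q\partial\Xi=\partial\Theta_p+[\Theta_p,\phihat_q]$ and $\Ad_q\partial\Theta_q=d\phihat_q$, and one integration by parts gives
\[
B_{pq}-B_p-B_q=\int_0^{2\pi}\Big(\langle[\Theta_p,\Theta_p],\phihat_q\rangle+2\langle\Theta_p,d\phihat_q\rangle\Big)-\kappa=-d\alpha-\kappa.
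\]
The third follows from $\phihat_{pq}=\phihat_p+\Ad_p\phihat_q$.

\begin{theorem}\label{thm:path}
Suppose that either
\begin{enumerate}
\item[(a)] $G$ is a connected finite-dimensional Lie group with a level $k$; or
\item[(b)] $G$ is a 2-connected Banach Lie group and $\omega$ has periods in $2\pi\ZZ$.
\end{enumerate}
Then there is a rigid multiplicative gerbe on $PG^\bullet$ with the forms \eqref{eq:forms}.
In case (a) its 2-gerbes $CS(Q,A)$ have the same Deligne classes as those of Theorem~\ref{thm:levels}.
\end{theorem}

\begin{proof}
(a) Pull back the presentation from the proof of Theorem~\ref{thm:levels} to $Z_\bullet=U_\bullet\times_{G^\bullet}PG^\bullet$.
The pullback of $(E,U_1)$ to $PG$, with curving $B'-B$, is a flat gerbe.
By the Poincar\'e lemma, flat gerbes on $PG$ are classified by its second cohomology with constant coefficients $U(1)$, which vanishes.
So there is a bundle $T\to Z_1$ with a connection of curvature $B'-B$, such that $E\otimes\delta_vT^*$ has a parallel multiplicative section over $Z_1\times_{PG}Z_1$.

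Replace $E$ by $E\otimes\delta_vT^*$, $L$ by $L\otimes\delta_hT^*$, and $B'$ by $B$, keeping $\tau$ and $a$.
This is again a presentation with defect $\kappa$, and the Deligne cocycles of its 2-gerbes change by coboundaries.
Left and right multiplication by the parallel section are descent data for the new $E$ along $Z_1^{[2]}\to PG^{[2]}$.
So $E$ comes from a bundle gerbe on the cover $PG\to G$, with curving $B$.
The argument of Lemma~\ref{lem:assoc} transfers the remaining data to $PG^\bullet$.

Now $L\to PG^2$ has curvature $\delta_hB-\kappa=d\alpha$.
As $PG^2$ is contractible, it has a section $s$ with $s^*\nabla_L=\alpha$.
Both $a$ and $\delta_hs$ are parallel, so $a=z\,\delta_hs$ for a constant $z\in U(1)$.
There are five face maps $PG^4\to PG^3$, so $1=\delta_ha=\delta_hz=z$.
Thus $s$ makes the presentation rigid.

(b) We use the tautological gerbe of \cite{Mur} and a connectivity argument as in \cite[Example 1.5]{Wal10}.
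Each $(PG^{[q]})^p$ is a product of copies of $PG$ and $\Omega G$, so it is connected and simply connected.
The form $\delta_vB$ on $PG^{[2]}$ is closed.
Given a 2-sphere in $PG^{[2]}$, fill its two projections by 3-balls in $PG$.
Their images in $G$ form a 3-cycle, so by Stokes' theorem the integral of $\delta_vB$ over the sphere is a period of $\omega$.
The usual construction from based paths therefore gives a $U(1)$-bundle $E\to PG^{[2]}$ with a connection $\nabla$ of curvature $\delta_vB$.

Choose a point of $E$ over the identity.
It trivialises the fibres over the identity of all bundles built from $E$.
The bundle $\delta_vE$ is flat, and $\delta_hE$ has curvature $d\delta_v\alpha$ by \eqref{eq:pathid}.
So there are unique sections $m$ and $M$, equal to $1$ at the identity, with $m^*\delta_v\nabla=0$ and $M^*\delta_h\nabla=\delta_v\alpha$.
Since $\delta_v^2\alpha=0$ and $\delta_h\alpha=0$, each of the equations
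\[
\delta_vm=1,\qquad\delta_vM=\delta_hm,\qquad\delta_hM=1
\]
compares two parallel sections over a connected manifold.
They hold at the identity, and hence everywhere.
\end{proof}

\subsection{One group for all 2-gerbes}

For a $C^*$-algebra $\cB$, let $U(\cB)$ be the group of unitaries of the form $1+x$, $x\in\cB$, in its unitisation.
Traces are bounded and positive.

\begin{proposition}\label{prop:group}
There are a separable $C^*$-algebra $\cB$ with a faithful trace $\Tr$, and a closed subgroup $G_0\subset U(\cB)$, such that
\begin{enumerate}
\item $G_0$ is a Banach Lie group in the norm topology;
\item $\pi_3(G_0)\cong\ZZ$, and $\pi_m(G_0)$ is trivial for $m\ne3$;
\item for the inner product $\langle x,y\rangle=-\Tr(xy)$, the group of periods of $\omega$ is $2\pi\ZZ$.
\end{enumerate}
\end{proposition}

We defer the proof to Appendix~\ref{app:group}.
Let $V=C_0((0,1],\RR)$ with the $L^2$ inner product, and put $\GG=G_0\times V$.
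The exponential identifies $V$ with $U(C_0(0,1])$.
So $\GG$ is again a group of unitaries, and its form comes from a faithful trace.
It satisfies the hypothesis of Theorem~\ref{thm:path}(b), and we let $CS(Q,A)$ denote the resulting rigid bundle 2-gerbe on $Q\times P\GG^\bullet$.

\begin{theorem}\label{thm:universal}
For every manifold $X$, the map $Q\mapsto c(CS(Q,A))$ is a bijection from isomorphism classes of principal $\GG$-bundles on $X$ to $H^4(X,\ZZ)$.
Every class in $\widehat H^4(X)$ equals $\hat c(CS(Q,A))$ for some principal $\GG$-bundle $Q$ with connection $A$.
\end{theorem}

\begin{proof}
Smooth and continuous principal bundles over $X$ have the same classification, for any Lie group modelled on a locally convex space \cite{MW}.
Connections exist by partitions of unity on $X$.
Since $B\GG$ is a $K(\ZZ,4)$, bundles are classified by $H^4(X,\ZZ)$, and our map becomes a natural self-map of $H^4(-,\ZZ)$ on manifolds.

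Every class on $X$ is pulled back from the generator on an open thickening $X'$ of a high finite skeleton of $K(\ZZ,4)$, and $S^4\to X'$ is an isomorphism on $H^4$.
So the self-map is multiplication by an integer, which can be computed on $S^4$.
If $Q\to S^4$ is clutched by a generator $g\colon S^3\to\GG$, then \eqref{eq:CS} and Stokes' theorem give
\[
\int_{S^4}\langle F_A,F_A\rangle=\pm\int_{S^3}g^*\omega=\pm2\pi.
\]
The integer is thus $\pm1$, which proves the first claim.

Given a class in $\widehat H^4(X)$, choose $Q$ with the same integral class.
As $V$ is a vector group, we can take $Q=Q_0\times V$ for a $G_0$-bundle $Q_0$.
Fix a connection $A_0$ on $Q_0$, let $v$ be the coordinate on $V$, and consider $A=A_0+dv+\eta$ for $\eta\in\Omega^1(X,V)$.
Put $\psi=-\langle\eta,dv\rangle\in\Omega^2(Q)$.
Compared with $\eta=0$, the curving changes by $\delta_h\psi$ and the 2-curving by $d\psi-\langle\eta,d\eta\rangle$.
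So $\hat c$ changes by the image of $-\langle\eta,d\eta\rangle$.

By \eqref{eq:deligne} it remains to write an arbitrary 3-form $\zeta$ as $\langle\eta,d\eta\rangle$ plus an exact form.
Embedding $X$ in Euclidean space, we can write $\zeta=\sum_j2f_j\,dx_j\wedge dy_j\wedge dz_j$, a finite sum, for smooth functions $f_j,x_j,y_j,z_j$.
The 1-form $\eta_j=f_j\,dx_j+y_j\,dz_j$ satisfies
\[
\eta_j\wedge d\eta_j=2f_j\,dx_j\wedge dy_j\wedge dz_j+d(f_jy_j\,dx_j\wedge dz_j).
\]
Take $\eta=\sum_j\eta_jv_j$ with $v_j\in V$ orthonormal.
\end{proof}

\appendix

\section{A group of unitaries with integral trace form}\label{app:group}

Here we prove Proposition~\ref{prop:group}.
We write $K(\ZZ,4)$ as a limit of spaces of maps into spheres.
These are homogeneous spaces, so their loop spaces are groups, which we embed in $C^*$-algebras using Clifford algebras.
We then enlarge the limit group, without changing its homotopy type, until a trace detects $\pi_3$.
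Spaces of maps in this appendix consist of continuous maps.

\subsection{Spaces of maps into spheres}

Write the Eilenberg--Mac\,Lane spectrum $\Sigma^4H\ZZ$ as a union of finite subspectra $\mathsf E_1\subset\mathsf E_2\subset\cdots$, with Spanier--Whitehead duals $\mathsf E_i^\vee$.
Let $\mathbb B^k$ be the closed unit ball in $\RR^k$.

\begin{lemma}\label{lem:pairs}
There are even integers $n_i$, with $k_i=n_{i+1}-n_i>0$, finite CW pairs $(D_i,D_i')$ with $D_i$ contractible and $D_i'$ nonempty, and maps
\[
(p_i,q_i)\colon(D_{i+1},D'_{i+1})\to(D_i,D'_i)\times(\mathbb B^{k_i},S^{k_i-1})
\]
with $p_i$ surjective, such that for $P_i=D_i/D_i'$:
\begin{enumerate}
\item $\Sigma^\infty P_i\simeq\Sigma^{n_i}\mathsf E_i^\vee$, and the induced map $P_{i+1}\to P_i\wedge S^{k_i}$ is dual to $\mathsf E_i\subset\mathsf E_{i+1}$;
\item stabilisation $[S^m\wedge P_i,S^{n_i}]\to\pi_m\mathsf E_i$ is bijective for $m\le i$.
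\end{enumerate}
\end{lemma}

\begin{proof}
For a pair with $D$ contractible there is a natural equivalence $D/D'\simeq\Sigma D'$.
We take each $D_i'$ to be a high suspension of a fixed finite complex, with $\Sigma^\infty D_i'\simeq\Sigma^{n_i-1}\mathsf E_i^\vee$.
Its dimension is $n_i$ plus a constant depending only on $i$.
So (2) holds for large $n_i$, by the Freudenthal theorem.
Let $D_1$ be the cone on $D_1'$.

Given the $i$th pair, put $(\bar D,\bar D')=(D_i,D'_i)\times(\mathbb B^{k},S^{k-1})$.
Then $\bar D'$ is homotopy equivalent to the join $D_i'*S^{k-1}$, so it is $(k-1)$-connected, and $\Sigma\bar D'\simeq P_i\wedge S^k$.
For large even $k=k_i$ we have $\dim D'_{i+1}\le2k-2$.
Hence the stable map required in (1) comes from a map $D'_{i+1}\to\bar D'$.
Extend it to a map from the cone on $D'_{i+1}$ to $\bar D$, sending the cone point to a vertex.
Let $D_{i+1}$ be the wedge of this cone with $\bar D$ at those points, and map $\bar D$ by the identity.
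\end{proof}

Let $V_i=\RR^{n_i+1}$, so that $V_{i+1}=V_i\oplus\RR^{k_i}$, and let $e$ be the first basis vector.
For a map $\phi\colon D_i\to S^{n_i}\subset V_i$, define $\phi^+\colon D_{i+1}\to S^{n_{i+1}}$ by
\[
\phi^+(x)=\Big(\sqrt{1-|q_ix|^2}\;\phi(p_ix),\ q_ix\Big).
\]
Put $s_1=e$ and $s_{i+1}=s_i^+$.
Let $\cM_i$ be the space of maps $D_i\to S^{n_i}$ that agree with $s_i$ on $D_i'$, based at $s_i$.
Then $\phi\mapsto\phi^+$ maps $\cM_i$ to $\cM_{i+1}$.

\begin{lemma}\label{lem:maps}
The group $\colim_i\pi_m(\cM_i)$ is $\ZZ$ for $m=4$, and trivial for all other $m\geq1$.
\end{lemma}

\begin{proof}
For $y\in\mathbb B^{k_i}$ let $o(y)$ be the rotation in the plane of $e$ and $y$ that takes $e$ to $(\sqrt{1-|y|^2}\,e,y)$.
Define $r_i\colon D_i\to SO(V_i)$ by $r_1=1$ and $r_{i+1}(x)=r_i(p_ix)\,o(q_ix)$.
Then $r_ie=s_i$, so $\phi\mapsto r_i^{-1}\phi$ identifies $\cM_i$ with $\Map_*(P_i,S^{n_i})$.
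The map $\phi\mapsto\phi^+$ becomes $\psi\mapsto\chi(\psi\circ p_i,q_i)$, where
\[
\chi\colon S^{n_i}\wedge S^{k_i}\to S^{n_{i+1}},\qquad\chi(v,y)=o(y)^{-1}\big(\sqrt{1-|y|^2}\,v,\ y\big).
\]
The only preimage of $-e$ is $(-e,0)$, and the derivative there is $(\dot v,\dot y)\mapsto(\dot v,2\dot y)$.
So $\chi$ has degree $\pm1$.
By Lemma~\ref{lem:pairs}, for $i\geq m$ the system $\pi_m(\cM_i)$ agrees, up to signs, with the system $\pi_m\mathsf E_i$.
\end{proof}

\subsection{Loop groups inside Clifford algebras}

Let $\Cl^0(V_i)$ be the complex even Clifford algebra, a matrix algebra containing $\Spin(V_i)$.
Put $C_i=D_i'\times[0,1]\cup D_i\times\{1\}$.
Let $\cA_i$ be the $C^*$-algebra of maps
\[
f\colon D_i\times[0,1]\to\Cl^0(V_i)
\]
that vanish on $D_i\times\{0\}$, and such that $f(x,t)$ commutes with $s_i(x)$ for $(x,t)\in C_i$.
Let $\Gamma_i\subset U(\cA_i)$ be the subgroup of maps with values in $\Spin(V_i)$.

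Even elements of $\Cl(V_i)$ commute with $\RR^{k_i}$.
If $(x,t)\in C_{i+1}$, then $(p_ix,t)\in C_i$ or $|q_ix|=1$.
So composition with $p_i$ embeds $\cA_i$ in $\cA_{i+1}$, and $\Gamma_i$ in $\Gamma_{i+1}$.
Let $\cA$ be the limit $C^*$-algebra, and let $\Gamma\subset U(\cA)$ be the closure of $\bigcup_i\Gamma_i$.

The algebra $\cA$ is separable.
It embeds in the continuous functions on the compact metrisable space $\varprojlim D_i\times[0,1]$ with values in the UHF algebra $\overline{\bigcup_i\Cl^0(V_i)}$.
Hence it has a faithful trace.

\begin{lemma}\label{lem:Gamma}
The group $\Gamma$ is a Banach Lie group, with the logarithm as a chart.
Its only nontrivial homotopy group is $\pi_3(\Gamma)\cong\ZZ$.
\end{lemma}

\begin{proof}
We claim that if $g\in\Spin(V_i)$ and $\|g-1\|<1$, then $\log g\in\mathfrak{spin}(V_i)$.
After conjugation, $g=\pm\exp(\sum_j\theta_je_{2j-1}e_{2j})$ with $|\theta_j|\le\pi/2$.
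Its eigenvalues are $\pm\exp(\sqrt{-1}\sum_j\epsilon_j\theta_j)$, for all choices of $\epsilon_j\in\{1,-1\}$.
So each sum $\sum_j\epsilon_j\theta_j$ lies within $\pi/3$ of $2\pi\ZZ$ if the sign is $+$, and within $\pi/3$ of $\pi+2\pi\ZZ$ if it is $-$.
Changing one $\epsilon_j$ moves the sum by at most $\pi$, while these intervals are $4\pi/3$ apart.
Thus all the sums lie in one interval, which by symmetry is centred at $0$.
So the sign is $+$ and $\log g=\sum_j\theta_je_{2j-1}e_{2j}$, as claimed.

Let $\mathfrak h$ be the closure in $\cA$ of the $\mathfrak{spin}(V_i)$-valued elements of the $\cA_i$.
Then $\exp\mathfrak h\subset\Gamma$.
By the claim and continuity, $\log g\in\mathfrak h$ whenever $g\in\Gamma$ and $\|g-1\|<1$.
So $\Gamma$ is a Banach Lie group with Lie algebra $\mathfrak h$.

Next, $\pi_m(\Gamma)=\colim\pi_m(\Gamma_i)$.
Indeed, two maps $g,g'$ into $\Gamma$, or into $\Gamma_i$, at uniform distance less than $1$ are homotopic there, through $g\exp(t\log g^{-1}g')$.
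Also, any map from a finite complex to $\Gamma$ is a uniform limit of maps into the $\Gamma_i$.
To see this, triangulate finely and move the images of the vertices into one $\Gamma_i$.
Then extend over the simplices one dimension at a time, by coning in the logarithmic chart at a vertex.
Each step multiplies the error by at most a constant independent of $i$.
Applying these two facts to spheres and balls gives the assertion.

Finally, let $H_i$ be the group of maps $g\colon D_i\to\Spin(V_i)$ with $gs_i=s_i$ on $D_i'$.
It acts on $\cM_i$.
If $\phi,\phi'\in\cM_i$ are close, the small rotation in the plane of $\phi(x)$ and $\phi'(x)$ defines an element of $H_i$ that takes $\phi$ to $\phi'$, equals $1$ on $D_i'$, and depends continuously on $\phi'$.
So the orbits are open and the orbit maps are fibre bundles.
The map $g\mapsto g(1)s_i$, from the contractible space of paths in $H_i$ starting at $1$ to $\cM_i$, is therefore a Serre fibration.
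Its fibre is $\Gamma_i$.
Hence $\pi_m(\Gamma_i)\cong\pi_{m+1}(\cM_i)$, compatibly with increasing $i$, and Lemma~\ref{lem:maps} finishes the proof.
\end{proof}

Stabilisation and Bott periodicity give natural maps $\pi_mU(\cC)\to\KK_{m+1}(\cC)$ for any $C^*$-algebra $\cC$, where the index of $\KK$ is taken modulo $2$.

\begin{lemma}\label{lem:K}
The image $x_0\in\KK_0(\cA)$ of a generator of $\pi_3(\Gamma)$ has infinite order.
\end{lemma}

\begin{proof}
As $\KK_0(\cA)=\colim\KK_0(\cA_i)$, it suffices to check this in $\KK_0(\cA_i)$ for all large $i$.
Put $n=n_i$.
Conjugating by a lift of $r_i$ to $\Spin(V_i)$, we may assume $s_i=e$.
The generator is represented by a map $\psi\colon S^4\wedge P_i\to S^n$ of infinite order in stable cohomotopy.
By Serre's finiteness theorem, $\psi$ is nonzero on $H^n(-,\QQ)$.

On $C_i$ the elements of $\cA_i$ take values in $\Cl^0(e^\perp)$.
Restrict to $C_i$ and apply a half-spin representation $\Delta^+$.
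This is a homomorphism to the matrix-valued functions on $C_i/(D_i'\times\{0\})\simeq P_i$ that vanish at the base point.
It induces a map $\KK_0(\cA_i)\to\widetilde\KK(P_i)\cong\widetilde\KK(S^4\wedge P_i)$.

To find the image of the generator, replace $H_i$ by its subgroup $\Map_*(P_i,\Spin(n+1))$.
The fibration argument in Lemma~\ref{lem:Gamma} still applies, so this replaces $\Gamma_i$ by a weakly equivalent subgroup.
On that subgroup, restriction to $C_i$ is evaluation at $t=1$.
It induces the connecting map
\[
\pi_4\Map_*(P_i,S^n)\to\pi_3\Map_*(P_i,\Spin(n))
\]
coming from the bundle $\Spin(n+1)\to S^n$.
So the image is, up to sign, the pullback by $\psi$ of the reduced class of $\Spin(n+1)\times_{\Spin(n)}\Delta^+$.
That class generates $\widetilde\KK(S^n)$ \cite{ABS}, and its pullback by $\psi$ has nonzero Chern character.
\end{proof}

\subsection{The trace}

Let $\cQ$ be the universal UHF algebra, with its faithful tracial state.
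We use two facts about an arbitrary $C^*$-algebra $\cC$.

First, the natural maps
\begin{equation}\label{eq:Kstable}
\pi_mU(\cC\otimes\cQ)\to\KK_{m+1}(\cC\otimes\cQ)=\KK_{m+1}(\cC)\otimes\QQ
\end{equation}
are isomorphisms for all $m\geq0$.
This is a case of Thomsen's theorem that tensor products with infinite-dimensional simple AF algebras are $\KK$-stable \cite{Tho}.

Second, let
\[
q\CC=\{f\in C_0((0,1],M_2(\CC)):f(1)\text{ is diagonal}\}.
\]
Then $\KK_1(q\CC)=0$, and the character $f\mapsto f(1)_{11}$ gives $\KK_0(q\CC)\cong\ZZ$.
This algebra is the ideal generated by $p-p'$ in the universal $C^*$-algebra on two projections $p,p'$.
So every element of $\KK_0(\cC)$ is the image of the generator under a homomorphism $q\CC\to M_r(\cC)$, for some $r$ \cite{Cun}.
Similarly, every element of $\KK_1(\cC)$ comes from a homomorphism $C_0(\RR)\to M_r(\cC)$.

\begin{proof}[Proof of Proposition~\ref{prop:group}]
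We use a geometric realisation of $\KK$-theory, in the manner of \cite{Sch}.
By Lemma~\ref{lem:K} we can extend $x_0$ to a countable family of homogeneous elements $x_\nu\in\KK_*(\cA)$ forming a basis of $\KK_*(\cA)\otimes\QQ$.
Represent $x_\nu$ by a homomorphism $\cF_\nu\to\cA\otimes M_{r_\nu}(\CC)$, where $\cF_\nu$ is $q\CC$ or $C_0(\RR)$.
Embed the algebras $M_{r_\nu}(\CC)$ in $\cQ$ with mutually orthogonal ranges.
Summing and tensoring with $\cQ$ gives a homomorphism
\[
j\colon\cF:=\Big(\bigoplus_\nu\cF_\nu\Big)\otimes\cQ\longrightarrow\cC:=\cA\otimes\cQ\otimes\cQ.
\]
It sends the $\nu$th generator to a nonzero rational multiple of $x_\nu$, so it is an isomorphism on $\KK$-theory.
By \eqref{eq:Kstable}, $U(\cF)\to U(\cC)$ is a weak equivalence.
Define
\[
\cB=\{(x,y,\gamma)\in\cA\oplus\cF\oplus C([0,1],\cC):\gamma(0)=x\otimes1\otimes1,\ \gamma(1)=j(y)\},
\]
and let $G_0\subset U(\cB)$ be the preimage of $\Gamma\subset U(\cA)$.

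By Lemma~\ref{lem:Gamma} the logarithm is a chart for $G_0$, with values in the skew-adjoint elements of $\cB$ whose first component lies in $\mathfrak h$.
This proves (1).
The map $G_0\to\Gamma$ is the homotopy pullback of $U(\cF)\to U(\cC)$, so it is a weak equivalence.
This proves (2).

The path $\gamma$ shows that the projection $G_0\to U(\cF)$ sends a generator of $\pi_3$ to $j_*^{-1}(x_0)$.
This is a nonzero element of the summand $\KK_0(\cF_0\otimes\cQ)$.
Projecting to this summand and applying the character of $\cF_0=q\CC$, we get a homomorphism $\cB\to\cQ$ for which $\pi_3(G_0)\to\pi_3U(\cQ)=\QQ$ is injective.
The period homomorphism $\pi_3U(\cQ)\to\RR$ of the trace form is nonzero, because $\omega$ restricts to a volume form on $SU(2)\subset U(\cQ)$.
Being a nonzero homomorphism $\QQ\to\RR$, it is injective.
So the trace $\Tr_1$ on $\cB$ pulled back from $\cQ$ has nonzero period on $\pi_3(G_0)$.

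Each of $\cA$, $\bigoplus_\nu\cF_\nu$, $\cQ$ and $C[0,1]$ has a faithful trace.
Hence so does $\cB$; call it $\Tr_0$.
The period is linear in the trace, so at least one of the faithful traces $\Tr_0$ and $\Tr_0+\Tr_1$ has nonzero period.
A positive multiple $\Tr$ of that trace has period $\pm2\pi$ on the generator.
Since $H_3(G_0,\ZZ)=\pi_3(G_0)$, this proves (3).
\end{proof}

\end{document}
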